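\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\rm (\roman*)},leftmargin=2.5em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\res}{\mathscr{D}}
\newcommand{\se}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
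\DeclareMathOperator{\Span}{Span}

\title{Cubes of roots and quasiparabolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the set of the $56$ roots of type $E_8$ in which the last simple root
has coefficient $1$. Green and Xu proved that the orthogonal quadruples in $U$
form a quasiparabolic set for $W(E_7)$ whose level function is the size of the
generalized Rothe diagram. We give a short, self-contained proof of their
theorem. It rests on the observation that a quadruple and its image under a
reflection differ by the vertices of a square or a cube, and that the highest
vertex decides which of the two has the lower level.

The proof applies without change to the $45$ orthogonal triples associated with
the cubic invariant of type $E_6$. A signed version shows that each of Green and
Xu's triples $T(\Gamma,p)$ is quasiparabolic as soon as it is scaled, a fact
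they had observed by computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Phi$ be an irreducible root system of simply-laced type $\Gamma$, with Weyl
group $W$ and simple reflections $S$. Given a set $U$ of positive roots, write
$\Omega_U$ for the collection of orthogonal subsets of $U$ of the largest possible
size. Following Green and Xu \cite{GX}, a positive root $\al$ \emph{dominates}
$R\in\Omega_U$ if $s_\be(\al)>0$ for every $\be\in R$. The \emph{generalized Rothe
diagram} and the \emph{level} of $R$ are
\[
  \res_U(R)=\{\al\in U:\al\text{ dominates }R\}
  \qquad\text{and}\qquad
  \rho_U(R)=\abs{\res_U(R)}.
\]
For $I\se S$, one calls $(W,I,U)$ a \emph{QP-triple} if $(\Omega_U,\rho_U)$ is a
quasiparabolic $W_I$-set in the sense of Rains--Vazirani \cite{RV}. The principal
candidates are the triples $T(\Gamma,p)=(W,S\setminus\{s_p\},U(\Gamma,p))$, where
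$U(\Gamma,p)$ consists of the positive roots in which the simple root $\al_p$ has
odd coefficient.

The central theorem of \cite{GX}, Theorem 4.20, states that $T(E_8,8)$ is a
QP-triple and identifies $\Omega_{U(E_8,8)}$ with a quotient of the set of
orthogonal bases of positive roots that avoid the highest root. The proof given
there starts from the quasiparabolic structure on all $2025$ orthogonal bases,
which was established in \cite{GX5} and is studied further in \cite{GX7}. It then
passes to the quotient by means of a general theorem on poset congruences in the
sense of Reading \cite{reading}. Checking the hypothesis of that theorem involves
subsystems of types $D_4$ and $D_6$, the Bruhat order on fixed-point-free
involutions, and the M\"obius function of a quasiparabolic set. We know of no
other proof apart from machine verification.

The purpose of this paper is to prove the theorem directly, using only elementary
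facts about roots. There are three steps.

\begin{enumerate}
\item To prove that a finite $W$-set is quasiparabolic, it is enough to find a
  suitable total order on it and to follow the level under \emph{simple}
  reflections (Proposition \ref{prop:criterion}).
\item If a reflection of $W_I$ moves $R$ to $R'\ne R$, then the symmetric
  difference $R\sd R'$ is the vertex set of a square or a cube. A vertex in $R'$
  dominates $R$ exactly when it is the highest vertex (Lemma \ref{lem:cube}).
\item It follows that the lexicographic order by height is a suitable total order
  (Theorem \ref{thm:general}).
\end{enumerate}

These steps only require that the fundamental weight $\omega_p$ be half a sum of
orthogonal roots. They give the whole of \cite[Theorem 4.20]{GX}, together with
transitivity, as Theorem \ref{thm:e88} below. They also give the corresponding
result for $T(E_7,7)$, which is \cite[Theorem 5.3]{GX}. No result of \cite{GX} or
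\cite{GX5} is used in the proofs of these two theorems.

Several ingredients have precedents. Cohen, Gijsbers and Wales \cite{CGW} order
certain orbits of orthogonal sets by examining the lowest roots that move. Our
order is a variant of theirs that examines the highest ones. Rains and Vazirani
characterize quasiparabolic sets by the existence of a suitable partial order
\cite[Proposition 5.2]{RV}. Proposition \ref{prop:criterion} differs in that it
derives the monotonicity of the level instead of assuming it, and its proof adapts
the exchange arguments of \cite[Section 2]{RV}. The fact that an orthogonal
quadruple in $U(E_8,8)$ sums to twice the highest root is well known; see
\cite{rohrle,helenius} and \cite[Lemma 4.14]{GX}. The expansion of a root along
four orthogonal roots is basic to both \cite{GX5} and \cite{GX}.

Section \ref{sec:qp} fixes notation and proves the criterion, and Section
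\ref{sec:main} proves the main theorem. Section \ref{sec:further}, which is not
needed for the main theorem, extends the method to all triples $T(\Gamma,p)$ and
to orthogonal bases. Section \ref{sec:conclusion} contains two remarks.

\section{Roots and quasiparabolic sets}\label{sec:qp}

\subsection{Conventions on root systems}\label{sec:roots}

The facts in this subsection can be found in \cite{bourbaki,humphreys}. We number
the simple roots $\al_1,\dots,\al_n$ as in \cite{bourbaki}, and we normalize the
invariant inner product $B$ so that $B(\al,\al)=2$ for all $\al\in\Phi$. Thus
$s_\be(\al)=\al-B(\al,\be)\be$, and $B(\al,\be)\in\{0,\pm1\}$ for roots
$\al\ne\pm\be$. The \emph{height} of a root is the sum of its coefficients in the
simple roots. If $\de$ is a simple root, then $s_\de$ changes the sign of no root
other than $\pm\de$. We write $\abs{\al}$ for the positive one of the roots
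$\pm\al$. The \emph{standard action} of $W$ on orthogonal sets of positive roots,
which is the action meant in the definition of a QP-triple, is
$w\cdot R=\{\abs{w\be}:\be\in R\}$.

If $\omega_p$ is the $p$-th fundamental weight, then $B(\al,\omega_p)$ is the
coefficient of $\al_p$ in $\al$, called the \emph{$p$-height} of $\al$. For
$I=S\setminus\{s_p\}$, the group $W_I$ fixes $\omega_p$, and its reflections are the
$s_\ga$ with $\ga$ in the set $\Phi_I$ of roots of $p$-height $0$.

For an orthogonal set of roots $R$ and a root $\ga$, Bessel's inequality reads
\begin{equation}\label{eq:bessel}
  \sum_{\be\in R}B(\ga,\be)^2\le 4.
\end{equation}
Equality holds if and only if $\ga\in\Span(R)$, and in that case
$2\ga=\sum_{\be\in R}B(\ga,\be)\be$.

\subsection{A criterion}\label{sec:criterion}

In this subsection, $(W,S)$ is any Coxeter system and $T$ is its set of
reflections.

\begin{defn}[{\cite[Section 2]{RV}}]\label{def:qp}
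A $W$-set $X$ with a function $\lambda:X\to\Z$ is \emph{scaled} if
$\abs{\lambda(sx)-\lambda(x)}\le1$ for all $s\in S$ and $x\in X$. It is
\emph{quasiparabolic} if, in addition, the following hold for all $x\in X$,
$r\in T$ and $s\in S$:
\begin{itemize}[leftmargin=3.6em]
\item[(QP1)] $\lambda(rx)=\lambda(x)$ implies $rx=x$;
\item[(QP2)] $\lambda(rx)>\lambda(x)$ and $\lambda(srx)<\lambda(sx)$ together imply
  $rx=sx$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:criterion}
Let $X$ be a finite $W$-set with a function $\lambda:X\to\Z$ and a total order
$\prec$. Suppose that for all $x\in X$, $r\in T$ and $s\in S$,
\begin{itemize}[leftmargin=3.6em]
\item[\rm(C1)] if $x\prec rx$ and $rx\ne sx$, then $sx\prec srx$;
\item[\rm(C2)] if $x\prec sx$, then $\lambda(sx)=\lambda(x)+1$.
\end{itemize}
Then $(X,\lambda)$ is quasiparabolic.
\end{prop}

\begin{proof}
We may assume that $X$ is a single orbit. Let $x_0$ be its least element, and let
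$d(y)$ be the least length of an element $w\in W$ with $y=wx_0$. We prove by
induction on $d(y)$ that, for all $r\in T$,
\begin{equation}\label{eq:monotone}
  ry\prec y\quad\Longrightarrow\quad d(ry)<d(y).
\end{equation}
If $ry\prec y$, then $y\ne x_0$, so $d(sy)=d(y)-1$ for some $s\in S$. If $ry=sy$, we
are done. Otherwise (C1), applied to $x=ry$, gives $sry\prec sy$. Since
$sry=(srs)sy$, induction yields $d(sry)<d(sy)$, and so
$d(ry)\le d(sry)+1\le d(sy)<d(y)$.

By \eqref{eq:monotone}, $x\prec sx$ implies $d(sx)=d(x)+1$. Comparing this with
(C2), we see that $\lambda-d$ is invariant under every $s\in S$, and hence constant.
Thus $X$ is scaled, and $\lambda(rx)-\lambda(x)$ is positive, zero or negative
according as $x\prec rx$, $x=rx$ or $rx\prec x$. This proves (QP1), and it turns
(C1) into (QP2).
\end{proof}

\section{The QP-triples \texorpdfstring{$T(E_8,8)$ and $T(E_7,7)$}{T(E8,8) and
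T(E7,7)}}\label{sec:main}

Fix an index $p$, let $\omega=\omega_p$ and $I=S\setminus\{s_p\}$, and let $U$ be the
set of roots of $p$-height $1$. The group $W_I$ permutes $U$, so its standard action
on $\Omega_U$ is the elementwise action. Throughout this section we assume that
\begin{equation}\label{eq:hyp}
  2\omega\text{ is a sum of pairwise orthogonal roots.}
\end{equation}
The hypothesis will be checked for $(E_8,8)$ and $(E_7,7)$ in Section
\ref{sec:structure}.

\subsection{Orthogonal sets with a fixed sum}

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item An orthogonal subset of $U$ lies in $\Omega_U$ if and only if its sum is
  $2\omega$.
\item The group $W_I$ acts transitively on $\Omega_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\se U$ is orthogonal with sum $\sigma$, then
\[
  0\le B(2\omega-\sigma,\,2\omega-\sigma)=4B(\omega,\omega)-2\abs{R}.
\]
Hence $\abs{R}\le 2B(\omega,\omega)$, with equality exactly when $\sigma=2\omega$.
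Each root $\be$ in the sum \eqref{eq:hyp} satisfies $B(\be,2\omega)=2$ and so lies in
$U$. The bound is therefore attained, which proves (i).

Let $R,R'\in\Omega_U$ and $\al\in R'\setminus R$. By (i) we have
$\sum_{\be\in R}B(\al,\be)=2$, so $B(\al,\be)=1$ for some $\be\in R\setminus R'$. The
reflection in $\al-\be\in\Phi_I$ sends $\be$ to $\al$ and fixes $R\cap R'$ pointwise.
Applying it to $R$ increases $\abs{R\cap R'}$, and (ii) follows by induction.
\end{proof}

\subsection{Cubes}\label{sec:cubes}

\begin{defn}\label{def:cube}
Let $\be$ be a root, and let $\ga_1,\dots,\ga_k$ be pairwise orthogonal roots with
$B(\be,\ga_j)=1$ for all $j$. The orbit
\[
  C=\Big\{\be-\sum_{j\in J}\ga_j: J\se\{1,\dots,k\}\Big\}
\]
of $\be$ under the commuting reflections $s_{\ga_j}$ is called a \emph{cube}, with
\emph{directions} $\de_j=\abs{\ga_j}$. Its two \emph{halves} consist of the vertices
with $\abs{J}$ even and with $\abs{J}$ odd.
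\end{defn}

The centre $c=\be-\frac12\sum_j\ga_j$ is orthogonal to every direction, and
\[
  C=\big\{c+\tfrac12(\pm\de_1\pm\dots\pm\de_k)\big\}.
\]
The reflection $s_{\de_j}$ changes the $j$-th sign, so it interchanges the halves.
Vertices that differ in $t$ signs have inner product $2-t$, and we call them
\emph{neighbours} if $t=1$. The \emph{top} of $C$ is the vertex whose signs are all
$+$. It has greater height than every other vertex, and it is the only vertex $\al$
such that $\al-\al'$ is a positive root for every neighbour $\al'$ of $\al$.

\begin{lemma}\label{lem:cube}
Let $R\in\Omega_U$ and $\ga\in\Phi_I$, and suppose that $R'=s_\ga R$ differs from
$R$. Then $C=R\sd R'$ is a cube with halves $R\setminus R'$ and $R'\setminus R$.
Moreover:
\begin{enumerate}
\item $s_\de R=R'$ for every direction $\de$ of $C$;
\item a root $\al\in R'\setminus R$ dominates $R$ if and only if it is the top of
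  $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\be\in R$ is not orthogonal to $\ga$, then $B(\ga,\be)=\pm1$ and
$B(\be,s_\ga\be)=1$, so $s_\ga\be\notin R$. Thus $R\setminus R'$ consists of the
$\be\in R$ with $B(\ga,\be)=\pm1$. These inner products add up to
$B(\ga,2\omega)=0$, and by \eqref{eq:bessel} there are at most four of them. We can
therefore number the elements $\be_1,\be_2,\dots$ of $R\setminus R'$ so that their
inner products with $\ga$ are
\[
  (1,-1)\qquad\text{or}\qquad(1,-1,-1,1).
\]
Put $k=2$ in the first case and $k=3$ in the second. In the second case equality
holds in \eqref{eq:bessel}, so $2\ga=\be_1-\be_2-\be_3+\be_4$. Define roots
\[
  \ga_1=\ga,\qquad
  \ga_j=-s_{\be_1}s_{\be_j}(\ga)=\be_1-\be_j-\ga\quad(2\le j\le k).
\]
They are pairwise orthogonal and have inner product $1$ with $\be_1$, so they define
a cube through $\be_1$. We have $\be_1-\ga_1-\ga_j=\be_j$ for $2\le j\le k$, and
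$\be_1-\ga_2-\ga_3=\be_4$ if $k=3$. Hence one half of this cube is $R\setminus R'$,
and the other is $s_\ga(R\setminus R')=R'\setminus R$.

Each $\ga_j$ is orthogonal to $R\cap R'$, and $s_{\ga_j}$ interchanges the halves.
This proves (i).

Let $\al\in R'\setminus R$. All neighbours $\be$ of $\al$ lie in $R$, and they satisfy
$s_\be(\al)=\al-\be$. Every other $\be\in R$ satisfies $B(\al,\be)\le0$, and hence
$s_\be(\al)>0$. So $\al$ dominates $R$ if and only if $\al-\be>0$ for every neighbour
$\be$, which proves (ii).
\end{proof}

\subsection{The main theorem}\label{sec:structure}

List the roots of $U$ in order of weakly decreasing height. For distinct
$R,R'\in\Omega_U$, write $R\prec R'$ if the first root of $R\sd R'$ in this list
belongs to $R$. This is a lexicographic order, so it is a total order on $\Omega_U$.
In the situation of Lemma \ref{lem:cube}, we have $R\prec R'$ if and only if the top
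of $R\sd R'$ lies in $R$.

\begin{theorem}\label{thm:general}
If \eqref{eq:hyp} holds, then $(\Omega_U,\rho_U)$ is a transitive quasiparabolic
$W_I$-set.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sum} (ii), it remains to verify (C1) and (C2) for the Coxeter
system $(W_I,I)$. Let $r\in W_I$ be a reflection such that $R\prec R'=rR$, and let
$\mu\in R$ be the top of the cube $C=R\sd R'$. Let $s=s_\de\in I$, where $\de$ is a
simple root.

Suppose that $R'\ne sR$. By Lemma \ref{lem:cube} (i), $\de$ is not a direction of
$C$, so $s$ sends all directions of $C$ to positive roots. The top of the cube
$sC=sR\sd sR'$ is therefore $s\mu$, which lies in $sR$. Hence $sR\prec sR'$, proving
(C1).

Suppose that $R'=sR$, so that $s$ preserves both $U$ and $C$. Let
$\al\in U\setminus C$ and $\be\in R$. The root $s_\be(\de)$ equals $\de$ if
$B(\be,\de)=0$, and otherwise it equals $\pm s\be$ with $s\be\in C$. In both cases
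$\al\ne\pm s_\be(\de)$, that is, $s_\be(\al)\ne\pm\de$. It follows that $s_\be(\al)$
has the same sign as $s(s_\be(\al))=s_{s\be}(s\al)$. Therefore
\begin{equation}\label{eq:offcube}
  s\big(\res_U(R)\setminus C\big)=\res_U(R')\setminus C.
\end{equation}
No element of an orthogonal set dominates that set, because $s_\be(\be)<0$. Lemma
\ref{lem:cube} (ii), applied to $(R,R')$ and to $(R',R)$, thus gives
$\res_U(R)\cap C=\emptyset$ and $\res_U(R')\cap C=\{\mu\}$. We conclude that
$\rho_U(R')=\rho_U(R)+1$, proving (C2).
\end{proof}

The next theorem contains \cite[Theorem 4.20]{GX}.

\begin{theorem}\label{thm:e88}
Let $\Phi$ have type $E_8$ and highest root $\theta$, and let $I=S\setminus\{s_8\}$
and $U=U(E_8,8)$. Let $\Omega$ be the collection of orthogonal sets of eight positive
roots that do not contain $\theta$, with the standard action of $W_I\cong W(E_7)$.
For $R,R'\in\Omega$, write $R\approx R'$ if $R\cap U=R'\cap U$.
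\begin{enumerate}
\item The triple $T(E_8,8)=(W,I,U)$ is a QP-triple, and $W_I$ is transitive on
  $\Omega_U$.
\item The map $\phi:\Omega/{\approx}\to\Omega_U$, $[R]\mapsto R\cap U$, is a
  well-defined $W_I$-equivariant bijection. With the level function
  $\lambda([R])=\rho_U(R\cap U)$, the set $\Omega/{\approx}$ is a quasiparabolic
  $W_I$-set, and $\phi$ preserves level.
\end{enumerate}
\end{theorem}

\begin{proof}
In the coordinates of \cite[Plate VII]{bourbaki}, we have
$\omega_8=\theta=\ep_7+\ep_8$, and the vectors $\ep_j\pm\ep_i$ with $i<j$ are positive
roots. Every positive root other than $\theta$ has $8$-height $0$ or $1$, so $U$ is
the set of roots of $8$-height $1$. The set
\[
  \{\ep_8\pm\ep_1,\ \ep_7\pm\ep_2,\ \ep_6\pm\ep_3,\ \ep_5\pm\ep_4\}
\]
belongs to $\Omega$, and its first four roots sum to $2\theta$. Thus \eqref{eq:hyp}
holds, the elements of $\Omega_U$ have size $4$, and (i) follows from Theorem
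\ref{thm:general}.

Every $R\in\Omega$ is a basis, so \eqref{eq:bessel} gives
$\abs{R\cap U}=\sum_{\be\in R}B(\theta,\be)^2=4$. Hence $R\cap U\in\Omega_U$. Since
$W_I$ preserves $8$-heights, we have $(w\cdot R)\cap U=w(R\cap U)$ for $w\in W_I$. It
follows that $W_I$ acts on $\Omega/{\approx}$ and that $\phi$ is well defined,
injective and equivariant. The image of $\phi$ is nonempty and $W_I$-stable, so it is
all of $\Omega_U$ by transitivity. Finally $\lambda=\rho_U\circ\phi$, so the remaining
assertions follow from (i).
\end{proof}

\begin{theorem}\label{thm:e77}
The triple $T(E_7,7)$ is a QP-triple, and $W(E_6)$ is transitive on
$\Omega_{U(E_7,7)}$.
\end{theorem}

\begin{proof}
In type $E_7$ no root has $7$-height greater than $1$, and in the coordinates of
\cite[Plate VI]{bourbaki} we have
$2\omega_7=(\ep_6+\ep_5)+(\ep_6-\ep_5)+(\ep_8-\ep_7)$. Theorem \ref{thm:general}
therefore applies.
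\end{proof}

\begin{exa}\label{exa:cube}
In type $E_8$, let $R=\{\ep_8\pm\ep_2,\ \ep_7\pm\ep_1\}$. The reflection in
$\al_3=\ep_2-\ep_1$ sends $R$ to $R'=\{\ep_8\pm\ep_1,\ \ep_7\pm\ep_2\}$. These eight
roots form the cube with centre $\theta/2$ and directions $\ep_2-\ep_1$,
$\ep_2+\ep_1$ and $\ep_8-\ep_7$. Its top is $\ep_8+\ep_2\in R$, so $\res_U(R')$ is
obtained from $s_3(\res_U(R))$ by adjoining $\ep_8+\ep_2$.
\end{exa}

\section{Other QP-triples}\label{sec:further}

We now drop the hypothesis \eqref{eq:hyp} and consider the two families of triples
$(W,I,U)$ studied in \cite[Section 4]{GX}:
\begin{itemize}[leftmargin=2.8em]
\item[(A)] $I=S$, $U=\Phi_+$ is the set of all positive roots, and $\Phi$ contains
  $n$ orthogonal roots;
\item[(B)] $I=S\setminus\{s_p\}$ and $U=U(\Gamma,p)$, for arbitrary $\Gamma$ and $p$.
\end{itemize}
In case (A) we put $\Phi_I=\Phi$. In case (B) the group $W_I$ permutes $U$. We write
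$R^\pm=R\cup-R$, and we define $\prec$ on $\Omega_U$ as in Section
\ref{sec:structure}.

\begin{defn}\label{def:obstruction}
An \emph{obstruction} is a pair $(R,\ga)\in\Omega_U\times\Phi_I$ such that
$B(\ga,\be)=1$ for two elements $\be\in R$ and $B(\ga,\be)=0$ for all the others.
\end{defn}

By the equality case of \eqref{eq:bessel}, there is no obstruction when the elements
of $\Omega_U$ are bases. In particular, there is none in case (A).

\begin{lemma}\label{lem:signed}
Suppose that there is no obstruction. Let $R\in\Omega_U$ and $\ga\in\Phi_I$ be such
that $R'=s_\ga\cdot R$ differs from $R$. Then $R^\pm\sd(R')^\pm=C\cup-C$ for a cube
$C$ with halves $C\cap R^\pm$ and $C\cap(R')^\pm$. Either $C=-C$, or we are in case
{\rm(B)} and $C\se U$. Moreover:
\begin{enumerate}
\item $s_\de\cdot R=R'$ for every direction $\de$ of $C$;
\item a root $\al\in R'\setminus R$ dominates $R$ if and only if it is the top of
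  $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R'\ne R$, we have $\ga\notin R^\pm$. Let $\be_1,\dots,\be_m$ be the elements of
$R^\pm$ whose inner product with $\ga$ is $1$. As in Lemma \ref{lem:cube}, we have
$R^\pm\setminus(R')^\pm=\{\pm\be_1,\dots,\pm\be_m\}$. By \eqref{eq:bessel} we have
$1\le m\le4$, with $m=4$ in case (A). If $m=3$, then
\[
  s_\ga s_{\be_1}s_{\be_2}s_{\be_3}(\ga)=2\ga-\be_1-\be_2-\be_3
\]
is a root of odd $p$-height orthogonal to $R$, contrary to the maximality of $R$.
Thus $m\in\{1,2,4\}$.

The roots $\ga_1=\ga$ and $\ga_j=-s_{\be_1}s_{\be_j}(\ga)=\be_1+\be_j-\ga$, for
$2\le j\le m$, are pairwise orthogonal and have inner product $1$ with $\be_1$. Let
$C$ be the resulting cube through $\be_1$. Its half containing $\be_1$ is
\[
  \{\be_1\},\qquad\{\be_1,-\be_2\},\qquad\text{or}\qquad\{\pm\be_1,\dots,\pm\be_4\}
\]
according as $m=1$, $2$ or $4$; in the last case we use $2\ga=\sum_i\be_i$. The other
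half is the image of this one under $s_\ga$, so $R^\pm\sd(R')^\pm=C\cup-C$.

If $m=4$, then $C=-C$. If $m=2$, then $\be_1$ and $\be_2$ have opposite signs, since
otherwise $(R,\ga)$ or $(R,-\ga)$ is an obstruction. So for $m\le2$ the cube lies in
$U$ or in $-U$, and we replace it by $-C$ if necessary.

Part (i) follows as in Lemma \ref{lem:cube}. A root $\al\in R'\setminus R$ is a vertex
of $C$, and it is orthogonal to $R\cap R'$. Its $m$ neighbours are pairwise
orthogonal, so up to sign they are the $m$ elements of $R\setminus R'$. Hence $\al$
dominates $R$ if and only if $\al-\be>0$ for every neighbour $\be$, which proves (ii).
\end{proof}

\begin{theorem}\label{thm:equivalence}
In cases {\rm(A)} and {\rm(B)}, the following are equivalent:
\begin{enumerate}
\item $(W,I,U)$ is a QP-triple;
\item $(\Omega_U,\rho_U)$ is a scaled $W_I$-set;
\item there is no obstruction.
\end{enumerate}
\end{theorem}

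\begin{proof}
We begin with a fact that does not depend on (i)--(iii). Let $s=s_\de\in I$ with
$\de$ simple, let $R'=s\cdot R\ne R$, and put $E=(R\sd R')\cup\{\de\}$. Then $s$
permutes $U\setminus E$, and the proof of \eqref{eq:offcube} shows that $s$ maps
$\res_U(R)\setminus E$ onto $\res_U(R')\setminus E$. The root $\de$ lies in neither
diagram. Indeed, in case (B) it is not in $U$. In case (A), the equation
$2\de=\sum_{\be\in R}B(\de,\be)\be$ shows that $B(\de,\be)=1$ for some $\be\in R$, and
then $s_\be(\de)=\de-\be<0$ because $\de$ is simple; the same applies to $R'$.
Consequently
\begin{equation}\label{eq:change}
  \rho_U(R')-\rho_U(R)
  =\abs{\res_U(R')\cap(R\setminus R')}-\abs{\res_U(R)\cap(R'\setminus R)}.
\end{equation}

Assume (iii). Let $r\in W_I$ be a reflection such that $R\prec R'=r\cdot R$, and let
$C$ be the cube of Lemma \ref{lem:signed}. Its top $\mu$ is the unique highest root in
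$R\sd R'$, so $\mu\in R$. If $R'=s\cdot R$ for some $s\in I$, then \eqref{eq:change}
and Lemma \ref{lem:signed} (ii) give $\rho_U(R')=\rho_U(R)+1$, which is (C2). If
$s=s_\de\in I$ and $R'\ne s\cdot R$, then $\de$ is not a direction of $C$, so $s\mu$
is the top of $sC$. Since $sC=-sC$ or $sC\se U$, the root $s\mu\in s\cdot R$ is the
unique highest root in $(s\cdot R)\sd(s\cdot R')$. This is (C1), and (i) follows from
Proposition \ref{prop:criterion}.

It is clear that (i) implies (ii). Finally, let $(R,\ga)$ be an obstruction, so that
we are in case (B). After applying an element of $W_I$, we may assume that $\ga$ is
simple. Let $R'=s_\ga R$, write $R\setminus R'=\{\be_1,\be_2\}$, and put
$\be_i'=\be_i-\ga$, so that $R'\setminus R=\{\be_1',\be_2'\}$. For
$\{i,j\}=\{1,2\}$ we have
\[
  s_{\be_i}(\be_i')=-\ga,\qquad s_{\be_i'}(\be_i)=\ga,\qquad
  s_{\be_j'}(\be_i)=\be_i+\be_j'.
\]
Thus neither $\be_i'$ dominates $R$, while both $\be_i$ dominate $R'$. By
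\eqref{eq:change} the level increases by $2$, so (ii) fails.
\end{proof}

In case (A), Theorem \ref{thm:equivalence} reproves the quasiparabolic property of
orthogonal bases \cite[Theorem 4.3]{GX}. In case (B), it explains the observation,
made by computation in \cite[Section 4.2]{GX}, that the triples which fail to be
QP-triples already fail to be scaled.

\begin{cor}\label{cor:table}
The triple $T(\Gamma,p)$ is a QP-triple under each of the following hypotheses:
\begin{enumerate}
\item $\al_p$ has coefficient $1$ in the highest root;
\item every element of $\Omega_{U(\Gamma,p)}$ has sum $2\omega_p$;
\item $U(\Gamma,p)$ contains $n$ orthogonal roots.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(R,\ga)$ be an obstruction, with $B(\ga,\be_1)=B(\ga,\be_2)=1$. Then
$\be_1+\be_2-\ga$ is a root of $p$-height at least $2$, the sum of $R$ is not
orthogonal to $\ga$, and $R$ is not a basis. These facts contradict (i), (ii) and
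(iii), respectively.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{rmk}\label{rmk:table}
Corollary \ref{cor:table} accounts for every QP-triple in \cite[Table 2]{GX}.
Hypothesis (i) covers type $A$, type $D_n$ with $p\ge n-1$, and the pairs $(E_6,1)$,
$(E_6,6)$ and $(E_7,7)$. Hypothesis (ii) covers type $D_n$ with $p\le n/2$, where
$2\omega_p$ is the sum of the roots $\ep_i\pm\ep_{p+i}$ for $1\le i\le p$. It also
covers $(E_6,2)$, $(E_7,1)$ and $(E_8,8)$, where $\omega_p$ is a root and hence half
the sum of four orthogonal roots in a subsystem of type $D_4$. In all these instances
of (ii) the $p$-heights are at most $2$, so Lemma \ref{lem:sum} applies. For the six
remaining pairs, namely $(E_7,p)$ with $p\in\{2,5\}$ and $(E_8,p)$ with
$p\in\{1,2,5,6\}$, we take from the table the fact that hypothesis (iii) holds. We
have not reproved that the table is exhaustive, nor its Poincar\'e polynomials.
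\end{rmk}

\begin{rmk}\label{rmk:congruence}
The proof in \cite{GX} constructs the quasiparabolic set $\Omega/{\approx}$ first and
transports its structure to $\Omega_U$, whereas ours goes in the opposite direction.
As a result, the intermediate fact that $\approx$ is a poset congruence
\cite[Lemma 4.18]{GX}, which is not part of the statement of the theorem, is neither
used nor reproved here.
\end{rmk}

\end{document}
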